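\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\tm}{T_{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title{Large solutions of a one-dimensional\\ Navier--Stokes--Fourier--Maxwell--Stefan system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Lagrangian equations
\[
\left\{\begin{array}{l}
v_t=u_x,\qquad u_t=\sigma_x,\\[1mm]
\big(e+\sum_i h_i^0Y_i\big)_t+Q_x=\sigma u_x,\\[1mm]
Y_{i,t}+F_{i,x}=\omega_i,\qquad i=1,\dots,N,
\end{array}\right.
\]
for a viscous, heat-conducting and reacting mixture of ideal gases are studied on a bounded interval. The fluxes $F_i$ obey the Maxwell--Stefan relations including pressure diffusion. The number of species and their molar masses are arbitrary. We assume that the species have a common adiabatic exponent and that all Lewis numbers equal one.

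We prove that all $H^1$ data with positive specific volume, temperature and mass fractions, of any size, generate a unique global strong solution. This solution is bounded in $H^1$, and its density and temperature have positive upper and lower bounds independent of time. If there are no reactions, it converges exponentially to a constant state. This extends the theorem of Kazhikhov and Shelukhin to a class of thermodynamically consistent mixtures for which global strong solutions were known only near equilibrium.
\end{abstract}

\section{Introduction}

In a mixture of gases with different molar masses, the pressure depends on the composition, and a pressure gradient in turn separates light from heavy molecules. The second law of thermodynamics ties these two effects together. A consistent model must therefore replace Fick's law by cross-diffusion which involves the gradients of density and temperature (\cite{giovangigli}, \cite{MPZ}).

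Consider planar motions of $N\ge2$ ideal gases, described in the Lagrangian mass coordinate $x\in\Omega:=(0,1)$. The unknowns are the specific volume $v$, the velocity $u$, the temperature $\theta$ and the vector of mass fractions $Y\in\Sigma:=\{Y\in(0,1)^N:\sum_iY_i=1\}$. Between fixed, insulating and impermeable walls they satisfy
\begin{equation}\label{0}
\left\{\begin{array}{ll}
v_t=u_x, & x\in\Omega,\ t>0,\\[1mm]
u_t=\sigma_x, & x\in\Omega,\ t>0,\\[1mm]
\big(e+\sum_ih_i^0Y_i\big)_t+Q_x=\sigma u_x, & x\in\Omega,\ t>0,\\[1mm]
Y_{i,t}+F_{i,x}=\omega_i(v,\theta,Y), & x\in\Omega,\ t>0,\\[1mm]
u=\theta_x=F_i=0, & x\in\partial\Omega,\ t>0,\\[1mm]
(v,u,\theta,Y)(x,0)=(v_0,u_0,\theta_0,Y_0)(x),\qquad & x\in\Omega,
\end{array}\right.
\end{equation}
for $i=1,\dots,N$. Species $i$ has a specific gas constant $R_i>0$, inversely proportional to its molar mass, a specific heat $c_i>R_i$ at constant pressure, and a formation enthalpy $h_i^0\in\R$. With $R:=\sum_iR_iY_i$, the partial pressures, the pressure, the mole fractions, the thermal energy and the enthalpies are
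\[
p_i=\frac{R_iY_i\theta}{v},\quad p=\frac{R\theta}{v},\quad X_i=\frac{p_i}{p},\quad
e=\theta\sum_i(c_i-R_i)Y_i,\quad h_i=h_i^0+c_i\theta .
\]
The stress and the energy flux are
\[
\sigma=\frac{\mu u_x}{v}-p,\qquad Q=-\frac{\kappa\theta_x}{v}+\sum_ih_iF_i,
\]
with a constant viscosity $\mu>0$. The diffusion fluxes are determined by the Maxwell--Stefan relations
\begin{equation}\label{MS}
\frac{p_{i,x}-Y_ip_x}{vp}=\sum_{j\ne i}\frac{X_iX_j}{k_{ij}}\Big(\frac{F_j}{Y_j}-\frac{F_i}{Y_i}\Big),
\qquad\sum_iF_i=0,
\end{equation}
where $k_{ij}=k_{ji}>0$ is the product of the density and a binary diffusivity.

For a single gas, Kazhikhov and Shelukhin \cite{KS} proved that arbitrarily large data give rise to global strong solutions; see also \cite{kanel} and \cite{AKM}. This theory has been extended to combustion models with one reactant (\cite{chen}, \cite{li}, \cite{liao_zhao}), including a model in which burned and unburned gas have different adiabatic exponents and specific heats (\cite{CHT}). There are also results for barotropic mixtures with several velocities (\cite{MP}). None of these models contains the fluxes (\ref{MS}).

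For compressible mixtures with pressure diffusion, global strong solutions have been constructed near equilibrium, in \cite{GM} and \cite{giovangigli} with heat conduction and in \cite{PSZ} and \cite{BD} at constant temperature. For large data, Mucha, Pokorn\'y and Zatorska \cite{MPZ} obtained weak solutions on the three-dimensional torus, using density-dependent viscosities and additional cold and radiative pressures. Bothe recently proved large-data strong solvability of the isothermal and isobaric diffusion subsystem, for additive friction coefficients (\cite{bothe1}) and for three species (\cite{bothe2}). In that subsystem there is no flow and no pressure diffusion. As far as we know, it has remained open whether the Kazhikhov--Shelukhin theorem holds for (\ref{0})--(\ref{MS}) with unequal molar masses, for any choice of the transport coefficients and even for $N=2$.

\medskip\noindent
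{\bf Main results.}\quad
We answer this question for mixtures with a common adiabatic exponent $\gamma>1$ and unit Lewis numbers, that is, when
\begin{equation}\label{H}
c_i=\frac{\gamma}{\gamma-1}R_i,\qquad k_{ij}=k,\qquad \kappa=k\sum_ic_iY_i .
\end{equation}
The first condition holds for every mixture of monatomic gases. The other two say that heat and all species have the same diffusivity, which is a standard hypothesis in combustion theory (\cite{williams}). The common coefficient may depend on the state. We require that for some $b\ge0$ and $k_1\ge k_0>0$,
\begin{equation}\label{k}
k\in C^2\big((0,\infty)^2\times\overline\Sigma\big),\qquad k_0(1+\theta^b)\le k(v,\theta,Y)\le k_1(1+\theta^b).
\end{equation}

Given constants $s_i^0$, let $s_i:=s_i^0+c_i\ln\theta-R_i\ln p_i$ and $G_i:=h_i-\theta s_i$ be the entropies and the Gibbs functions of the species. We assume that the rates $\omega_i$ are locally Lipschitz continuous in $(0,\infty)^2\times\Sigma$ and that
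\begin{equation}\label{om}
\left\{\begin{array}{l}
\sum_i\omega_i=0,\qquad \sum_iG_i\omega_i\le0,\\[1mm]
\text{for each $L>1$ there is $C_L>0$ such that $\omega_i\ge-C_L\theta Y_i$ whenever $\frac1L\le v\le L$.}
\end{array}\right.
\end{equation}
This covers $\omega\equiv0$. It also covers all finite networks of reversible, mass-conserving reactions with mass action kinetics, provided that the rate constants are compatible with the thermodynamic equilibrium constants and bounded by a multiple of $\theta$. The initial data are required to satisfy
\begin{equation}\label{init}
\left\{\begin{array}{l}
v_0,\theta_0\in H^1(\Omega),\quad u_0\in H_0^1(\Omega),\quad Y_0\in H^1(\Omega;\R^N),\\[1mm]
v_0>0,\quad\theta_0>0\quad\text{and}\quad Y_0\in\Sigma\quad\text{in }\bom .
\end{array}\right.
\end{equation}
A \emph{strong solution} on $[0,T)$ is a quadruple with $v>0$, $\theta>0$ and $Y\in\Sigma$ in $\bom\times[0,T)$ which satisfies (\ref{0}) almost everywhere and for which
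\[
v,u,\theta,Y_i\in C^0([0,T);H^1(\Omega))\cap H^1_{loc}([0,T);L^2(\Omega)),\qquad
u_x,\theta_x,F_i\in L^2_{loc}([0,T);H^1(\Omega)).
\]

Our first result places no restriction on the size of the data or on the ratios of the molar masses.

\begin{theo}\label{theo1}
Let $N\ge2$, $R_1,\dots,R_N>0$, $\mu>0$ and $\gamma>1$, and assume (\ref{H}), (\ref{k}) and (\ref{om}). Then for all data satisfying (\ref{init}), the problem (\ref{0})--(\ref{MS}) has a unique strong solution on $[0,\infty)$. Moreover, there is $C>0$ such that
\begin{equation}\label{bounds}
\frac1C\le v\le C,\qquad\frac1C\le\theta\le C\qquad\text{and}\qquad\|(v,u,\theta,Y)(\cdot,t)\|_{H^1(\Omega)}\le C
\qquad\text{for all }t\ge0.
\end{equation}
\end{theo}

For inert mixtures, the conserved quantities determine the large time behavior.

\begin{theo}\label{theo2}
In the situation of Theorem \ref{theo1}, let $\omega\equiv0$ and
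\[
v_\star:=\io v_0,\qquad Y_\star:=\io Y_0,\qquad e_\star:=\io\Big(e(\cdot,0)+\frac{u_0^2}{2}\Big),\qquad
\theta_\star:=\frac{(\gamma-1)e_\star}{R(Y_\star)} .
\]
Then there are $C>0$ and $\alpha>0$, depending on the data, such that
\[
\|(v-v_\star,\,u,\,\theta-\theta_\star,\,Y-Y_\star)(\cdot,t)\|_{H^1(\Omega)}\le C\exp(-\alpha t)\qquad\text{for all }t\ge0.
\]
\end{theo}

The proof starts from the observation that under (\ref{H}), the flux of thermal energy is a combination of $e_x$ and $v_x$ alone (Lemma \ref{lem_flux}). The composition enters it only through bounded coefficients. The diffusive coupling is thus sequential: $v_x$ drives $e$, and both $v_x$ and $e_x$ drive $Y$. The main difficulty is that $v$ does not diffuse and is itself driven by the pressure. We close this loop in Lemma \ref{lem_vx}, by combining the first power of the $L^2$ norm of Kanel's effective velocity with the concave functional $\io\sqrt e$. The remaining unknowns can then be estimated one after another. Hypothesis (\ref{H}) is essential to this argument, and we do not settle the problem for general Lewis numbers or for unequal adiabatic exponents.

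Throughout, we assume (\ref{H})--(\ref{init}) and write $\|\cdot\|_r:=\|\cdot\|_{L^r(\Omega)}$ and $\|\cdot\|:=\|\cdot\|_2$. The letters $c$, $C$ and $K_j$ denote positive constants which may depend on the parameters and the data, but not on $t$. Differential inequalities hold for almost every $t$.

\section{Local existence and entropy production}

It is classical that for equal diffusivities, (\ref{MS}) reduces to Fick's law up to pressure diffusion, and that unit Lewis numbers simplify the energy flux (\cite{williams}). We need these reductions with the pressure terms retained. Let
\[
S:=\sum_j\frac{Y_j}{R_j},\qquad \beta_i:=R\Big(S-\frac1{R_i}\Big),\qquad B:=RS-1.
\]
These are polynomials in $Y$, and $B\ge0$ on $\overline\Sigma$ by the Cauchy--Schwarz inequality. By (\ref{H}),
\[
(\gamma-1)e=R\theta=pv ,
\]
so that $e$ and $\theta$ are comparable.

\begin{lem}\label{lem_flux}
We have
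\begin{equation}\label{F}
F_i=-\frac kv\Big(Y_{i,x}+\beta_iY_i(\ln p)_x\Big).
\end{equation}
The flux $q:=Q-\sum_ih_i^0F_i$ and the function $Z:=(\ln\theta)_x-\frac{v}{kR}\sum_iR_iF_i$ satisfy
\begin{equation}\label{q}
q=-\frac{\gamma k}{v}\,eZ=-a\Big(e_x-\frac{Be}{1+B}(\ln v)_x\Big),\qquad\text{where }a:=\frac{\gamma k(1+B)}{v},
\end{equation}
and
\begin{equation}\label{Z}
(\ln p)_x=\frac{Z-(\ln v)_x}{1+B},\qquad(\ln e)_x=\frac{Z+B(\ln v)_x}{1+B}.
\end{equation}
Finally, with $\ell_i:=R_i(\ln p_i)_x$, for each $\tilde F\in\R^N$ such that $\sum_i\tilde F_i=0$ we have
\begin{equation}\label{form}
-\sum_i\tilde F_i\ell_i=\frac{vR}{2k}\sum_{i,j}X_iX_j\Big(\frac{F_i}{Y_i}-\frac{F_j}{Y_j}\Big)\Big(\frac{\tilde F_i}{Y_i}-\frac{\tilde F_j}{Y_j}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $f_i:=F_i/Y_i$ and $\bar f:=\sum_jX_jf_j$. Dividing (\ref{MS}) by $X_i=R_iY_i/R$ gives
\[
\bar f-f_i=\frac kv\Big\{(\ln Y_i)_x-(\ln R)_x+\Big(1-\frac R{R_i}\Big)(\ln p)_x\Big\}.
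\]
We multiply by $Y_i$ and sum over $i$ to find $\bar f=-\frac kv\{(\ln R)_x+B(\ln p)_x\}$. This yields (\ref{F}). Since $\sum_iR_iF_i=R\bar f$, it also shows that $Z=(\ln e)_x+B(\ln p)_x$, and (\ref{Z}) follows because $(\ln p)_x=(\ln e)_x-(\ln v)_x$. By (\ref{H}),
\[
q=\frac{\gamma}{\gamma-1}\Big\{-\frac{kR}{v}\theta_x+\theta\sum_iR_iF_i\Big\}=-\frac{\gamma k}{v}eZ,
\]
which together with (\ref{Z}) gives (\ref{q}). The left side of (\ref{MS}) equals $\frac{Y_i}{vR}(\ell_i-\sum_jY_j\ell_j)$. Multiplying by $\tilde F_i/Y_i$, summing and symmetrizing, we obtain (\ref{form}).
\end{proof}

In terms of $q$, the energy equation reads
\begin{equation}\label{e}
e_t+q_x=W:=\frac{\mu u_x^2}{v}-pu_x-\sum_ih_i^0\omega_i,\qquad q|_{\partial\Omega}=0.
\end{equation}
The entropy of the mixture is
\begin{equation}\label{s}
s:=\sum_iY_is_i=\sum_i(s_i^0-R_i\ln R_i)Y_i+\frac{R}{\gamma-1}\ln\frac{(\gamma-1)e}{R}+\sum_iR_iY_i\ln\frac v{Y_i}.
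\end{equation}
It is a concave function of $(v,e,Y)$ and satisfies Gibbs' relation
\begin{equation}\label{gibbs}
\theta\,ds=d\Big(e+\sum_ih_i^0Y_i\Big)+p\,dv-\sum_iG_i\,dY_i .
\end{equation}
As in \cite{GM} and \cite{PSZ}, local solutions are best constructed in entropic variables.

\begin{lem}\label{lem_loc}
There exist $\tm\in(0,\infty]$ and a unique strong solution on $[0,\tm)$ such that if $\tm<\infty$, then
\begin{equation}\label{ext}
\limsup_{t\nearrow\tm}\Big\{\|(v,u,\theta,Y)\|_{H^1(\Omega)}+\|v^{-1}\|_\infty+\|\theta^{-1}\|_\infty+\sum_i\|Y_i^{-1}\|_\infty\Big\}=\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathbf z:=(e+\sum_ih_i^0Y_i,Y_1,\dots,Y_{N-1})$. For fixed $v$, the form
\[
-d^2s=\sum_i\frac{R_i}{Y_i}dY_i^2+\frac R{\gamma-1}\Big(\frac{de}e-\frac{dR}R\Big)^2
\]
is positive definite. By (\ref{gibbs}), the vector $\zeta:=-\nabla_{\mathbf z}s$ has the components $\zeta_0=-1/\theta$ and $\zeta_i=(G_i-G_N)/\theta$, $1\le i<N$. Hence $(v,\mathbf z)\mapsto(v,\zeta)$ is a diffeomorphism onto an open set, and $\partial\mathbf z/\partial\zeta$ is symmetric and positive definite.

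We have $\ell_i-\ell_N=\zeta_{i,x}+(h_i-h_N)\zeta_{0,x}$. By (\ref{form}), there is a symmetric positive definite matrix $P$ such that $(F_i)_{i<N}=-P(\ell_i-\ell_N)_{i<N}$. With $\mathbf h:=(h_i-h_N)_{i<N}$ it follows that
\[
(Q,F_1,\dots,F_{N-1})^T=-\begin{pmatrix}\kappa\theta^2/v+\mathbf h^TP\mathbf h&\mathbf h^TP\\ P\mathbf h&P\end{pmatrix}\zeta_x,
\]
and this matrix is again symmetric and positive definite. For $U:=(u,\zeta)$, the problem thus becomes
\begin{equation}\label{normal}
\mathbf A(v,U)U_t-\big(\mathbf M(v,U)U_x\big)_x=\mathbf f,\qquad v=v_0+\int_0^tu_x,\qquad (u,\zeta_x)|_{\partial\Omega}=0 .
\end{equation}
Here $\mathbf A$ and $\mathbf M$ are of class $C^2$, symmetric, positive definite, and block diagonal with respect to $(u,\zeta)$. The function $\mathbf f$ is a linear combination of $1$, $v_x$, $U_x$ and $u_x^2$ with coefficients which are locally Lipschitz in $(v,U)$. Strong solutions correspond precisely to solutions of (\ref{normal}) for which
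\[
\|U\|_T:=\|U\|_{C^0([0,T];H^1)}+\|U_t\|_{L^2(0,T;L^2)}+\|U_{xx}\|_{L^2(0,T;L^2)}
\]
is finite on each compact subinterval $[0,T]$.

Let $T\le1$, and let $U_0$, $\mathbf A_0$ and $\mathbf M_0$ be the initial values of $U$, $\mathbf A$ and $\mathbf M$; they belong to $H^1(\Omega)$. The self-adjoint problem $\mathbf A_0U_t-(\mathbf M_0U_x)_x=\mathbf g$, with the same initial and boundary conditions, has a unique solution. Testing with $U_t$ and then using the equation shows that $\|U\|_T\le C(\|U_0\|_{H^1}+\|\mathbf g\|_{L^2(0,T;L^2)})$. We use this with
\[
\mathbf g=\mathbf f+(\mathbf A_0-\mathbf A)U_t+\big((\mathbf M-\mathbf M_0)U_x\big)_x .
\]
By interpolation,
\[
\|U-U(\cdot,0)\|_{L^\infty(0,T;L^\infty)}+\|U_x\|_{L^2(0,T;L^\infty)}+\|v-v_0\|_{L^\infty(0,T;H^1)}\le CT^{\frac14}\|U\|_T,
\]
and the same holds for differences. So on any fixed ball of functions with $U(\cdot,0)=U_0$, and for small $T$, the map $U\mapsto\mathbf g\in L^2(0,T;L^2)$ has size and Lipschitz constant at most $CT^{1/4}$. The contraction principle gives existence and uniqueness. The existence time depends only on an upper bound for the initial value of the expression in (\ref{ext}), which proves the criterion.
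\end{proof}

From now on we work with this solution. Our estimates rest on the integrability of the continuous function
\[
\D(t):=\io\frac{u_x^2}{v\theta}+\io\frac{k\theta_x^2}{v\theta^2}+\io\frac vk\sum_i\frac{F_i^2}{Y_i}.
\]

\begin{lem}\label{lem_ent}
On $(0,\tm)$ we have $\io v=\io v_0$, $\|u\|\le C$, $c\le\io\theta\le C$ and
\begin{equation}\label{ent}
\ddt\io s\ge c\D,\qquad\int_0^{\tm}\D\le C.
\end{equation}
Moreover,
\begin{equation}\label{th}
\min_{\bom}\theta\ge c\exp\big(-C\sqrt{\D}\big)\qquad\text{and}\qquad\|\theta\|_\infty^{1+b}\le C\big(1+\D\|v\|_\infty\big).
\end{equation}
\end{lem}

\begin{proof}
The integrals $\io v$ and $\io(e+\sum_ih_i^0Y_i+\frac12u^2)$ are conserved. This bounds $\|u\|$ and $\io\theta$. From (\ref{gibbs}) and the identity $(G_i/\theta)_x=h_i(1/\theta)_x+\ell_i$ we obtain
\[
\ddt\io s=\io\Big\{\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}-\sum_iF_i\ell_i-\frac1\theta\sum_iG_i\omega_i\Big\}.
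\]
Now $X_i\ge cY_i$ and $\frac12\sum_{i,j}Y_iY_j(F_i/Y_i-F_j/Y_j)^2=\sum_iF_i^2/Y_i$. Hence (\ref{form}) and (\ref{om}) give the first inequality in (\ref{ent}).

By (\ref{s}), $s\le C(1+v)+\frac R{\gamma-1}\ln\theta$. Thus $\io s$ is bounded above, which gives the second inequality. As $\io s$ is nondecreasing, we also get $\io R\ln\theta\ge-C$. Jensen's inequality for the measure $R\,dx/\io R$ then shows that $\io\theta\ge c$.

At each time there is therefore a point at which $c\le\theta\le C$. So (\ref{th}) follows from
\[
\io|(\ln\theta)_x|\le C\Big(\D\io v\Big)^{\frac12}\qquad\text{and}\qquad
\io\big|(\theta^{\frac{1+b}2})_x\big|\le C\Big(\D\io v\theta\Big)^{\frac12}.\qedhere
\]
\end{proof}

By (\ref{ent}) and Gronwall's inequality, a nonnegative, locally absolutely continuous function $y$ is bounded on $[0,\tm)$ whenever
\begin{equation}\label{ode}
y'+cy\le C+C\D y .
\end{equation}

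\section{A priori estimates. From the specific volume to the composition}

\subsection{Pointwise bounds for $v$}

Kazhikhov's representation of the specific volume (\cite{KS}, \cite{AKM}) involves the composition only through the bounded factor $R$, so it remains available.

\begin{lem}\label{lem_v}
We have $c\le v\le C$ in $\bom\times[0,\tm)$.
\end{lem}

\begin{proof}
Let $\psi(x,t):=\int_0^xu_0+\int_0^t\sigma(x,t')\,dt'$, so that $\psi_x=u$ and $\psi_t=\sigma$. The spatial oscillation of $\psi$ is at most $\|u\|\le C$, and
\[
\ddt\io v\psi=\io u_x\psi+\io v\sigma=-\io(u^2+R\theta)\in[-C,-c].
\]
As $\io v$ is constant, the function $\Psi(x,t,t'):=\exp\{(\psi(x,t)-\psi(x,t'))/\mu\}$ satisfies
\[
c\exp(-C(t-t'))\le\Psi(x,t,t')\le C\exp(-c(t-t'))\qquad\text{for }0\le t'\le t<\tm.
\]
Integrating $\mu v_t=v\psi_t+R\theta$, we find
\begin{equation}\label{rep}
v(x,t)=v_0(x)\Psi(x,t,0)+\frac1\mu\int_0^t\Psi(x,t,t')(R\theta)(x,t')\,dt'.
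\end{equation}
By (\ref{th}) this gives $\|v(\cdot,t)\|_\infty\le C+C\int_0^t\D\|v\|_\infty$, and the upper bound follows from Gronwall's inequality. For $t\le1$, the first term in (\ref{rep}) gives the lower bound. For $t>1$ we use (\ref{th}), Jensen's inequality and (\ref{ent}):
\[
v(x,t)\ge c\int_{t-1}^t\exp\big(-C\sqrt\D\big)\ge c\exp\Big(-C\int_{t-1}^t\sqrt\D\Big)\ge c.\qedhere
\]
\end{proof}

Let $m(t):=\|e(\cdot,t)\|_\infty$. Lemma \ref{lem_v}, (\ref{th}), (\ref{k}), (\ref{om}) and the definition of $Z$ now show that
\begin{equation}\label{list}
m+\|ke\|_\infty\le C(1+\D),\qquad\min_{\bom}p\ge c-C\D,\qquad\io kZ^2\le C\D,\qquad|\omega_i|\le Ce .
\end{equation}
For the second of these we used $\exp(-\xi)\ge\frac12(1-\xi^2)$, and for the last that $\sum_i\omega_i=0$.

\subsection{An $L^2$ estimate for $v_x$}

Following Kanel' \cite{kanel}, we introduce
\[
w:=\mu(\ln v)_x-u .
\]
The momentum equation says that $w_t=p_x$. By (\ref{Z}), therefore,
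\begin{equation}\label{w}
w_t+\frac{p}{\mu(1+B)}\,w=\frac p{1+B}\Big(Z-\frac u\mu\Big).
\end{equation}
The entropy production controls $Z$, but the source in (\ref{w}) has the size of $eZ$. We bridge this gap with the quantities
\[
H(t):=\io k\sqrt e\,Z^2\qquad\text{and}\qquad n(t):=\big(1+\|w(\cdot,t)\|^2\big)^{\frac12}.
\]
Note that $\|v_x\|\le Cn$. The weight $\sqrt e$ is chosen so that both estimates in the next lemma are linear in $n$.

\begin{lem}\label{lem_H}
There is $K_1>0$ such that on $(0,\tm)$,
\begin{equation}\label{H1}
H\le K_1\ddt\io\sqrt e+C+Cn\sqrt{\D(1+\D)}
\end{equation}
and
\begin{equation}\label{H2}
m^{\frac32}\le C\big\{H+n(1+\D)\big\}.
\end{equation}
\end{lem}

\begin{proof}
We multiply (\ref{e}) by $1/\sqrt e$ and use (\ref{q}) and (\ref{Z}) to obtain
\[
2\ddt\io\sqrt e=\io\frac{\gamma k\sqrt e}{2v(1+B)}\Big(Z^2+BZ(\ln v)_x\Big)+\io\frac W{\sqrt e}.
\]
By (\ref{list}),
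\[
\io k\sqrt e\,|Z||v_x|\le\|ke\|_\infty^{\frac12}\Big(\io kZ^2\Big)^{\frac12}\|v_x\|\le Cn\sqrt{\D(1+\D)} .
\]
The viscous part of $W$ is nonnegative, and $\|e\|^2\le Cm$. Therefore
\[
\io\frac W{\sqrt e}\ge-C\io\sqrt e\,|u_x|-C\io\sqrt e\ge-C\|e\|\sqrt\D-C\ge-C\sqrt{\D(1+\D)}-C.
\]
This proves (\ref{H1}).

By (\ref{Z}) we have $|(\ln e)_x|\le|Z|+C|v_x|$. Since $\io e\le C$ and $k\ge k_0$,
\[
m^{\frac34}\le C+C\io e^{\frac34}\big(|Z|+|v_x|\big)
\le C+CH^{\frac12}\Big(\io e\Big)^{\frac12}+Cn\Big(\io e^{\frac32}\Big)^{\frac12}
\le C\big(1+H^{\frac12}+nm^{\frac14}\big).
\]
Multiplying by $m^{3/4}$ and using Young's inequality, we get $m^{3/2}\le C(1+H+nm)$. Now (\ref{H2}) follows from (\ref{list}) and $n\ge1$.
\end{proof}

The damping in (\ref{w}) is strong enough to absorb these contributions.

\begin{lem}\label{lem_vx}
We have $\|v_x(\cdot,t)\|\le C$ for all $t\in[0,\tm)$.
\end{lem}

\begin{proof}
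Multiplying (\ref{w}) by $w$ and using (\ref{list}), we find
\[
nn'\le-(c-C\D)(n^2-1)+Cn\big(\|eZ\|+m\|u\|\big).
\]
As $\|eZ\|^2\le Cm^{3/2}H$, there is $\delta>0$ such that
\[
n'+2\delta n\le C+C\D n+Cm^{\frac34}H^{\frac12}.
\]
The last term is at most $\eps m^{3/2}+C(\eps)H$. We insert (\ref{H2}) and fix $\eps$ small enough to obtain $K_2>0$ with
\[
n'+\frac{3\delta}2n\le C+C\D n+K_2H.
\]
Next we use (\ref{H1}), together with $\sqrt{\D(1+\D)}\le\eps'+C(\eps')\D$ for a sufficiently small $\eps'>0$. This gives
\[
\ddt\Big(n-K_1K_2\io\sqrt e\Big)+\delta n\le C+C\D n .
\]
By Lemma \ref{lem_ent}, $K_1K_2\io\sqrt e\le K_3$ for some $K_3>0$. Hence $y:=n-K_1K_2\io\sqrt e+K_3$ satisfies $n\le y\le n+K_3$ and (\ref{ode}). Thus $n$ is bounded.
\end{proof}

\subsection{Bounds for $u_x$ in $L^2$ and for $e$ from above and below}

The drift in (\ref{q}) is now under control, and so (\ref{e}) can be treated as a scalar equation. We use the following consequence of the Gagliardo--Nirenberg inequality: for $\eps\in(0,1)$, $\nu>0$ and $\varphi\in H^1(\Omega)$,
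\begin{equation}\label{GN}
\|\varphi\|_\infty^2\le\eps\|\varphi_x\|^2+C(\eps,\nu)\|\varphi\|_\nu^2,\qquad\text{where }C(\eps,1)\le C\eps^{-2}.
\end{equation}

\begin{lem}\label{lem_e}
On $[0,\tm)$ we have $\|u_x\|\le C$ and $c\le e\le C$. Moreover,
\begin{equation}\label{ux}
\ddt\|u_x\|^2+c\|u_{xx}\|^2\le C\big(\|u_x\|^2+\|e_x\|^2+m^2\big).
\end{equation}
\end{lem}

\begin{proof}
We test $u_t=\frac\mu vu_{xx}-\frac{\mu}{v^2}u_xv_x-p_x$ with $-u_{xx}$. By Lemma \ref{lem_vx},
\[
\|u_xv_x\|^2\le C\|u_x\|_\infty^2\le C\|u_x\|\|u_{xx}\|\qquad\text{and}\qquad\|p_x\|\le C(\|e_x\|+m),
\]
so that (\ref{ux}) follows from Young's inequality.

Let $E:=1+e$. By (\ref{q}), (\ref{k}) and (\ref{list}),
\[
qe_x\le-cE^be_x^2+CE^{b+2}v_x^2\qquad\text{and}\qquad W\le C\big(u_x^2+E|u_x|+E\big).
\]
For $r\ge2$ we multiply (\ref{e}) by $rE^{r-1}$ and use Lemma \ref{lem_vx} again. With $\varphi:=E^{(r+b)/2}$ and constants independent of $r$, this gives
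\begin{equation}\label{Er}
\ddt\io E^r+c\|\varphi_x\|^2\le Cr^2\|\varphi\|_\infty^2+Cr\io\big(E^{r-1}u_x^2+E^r|u_x|\big).
\end{equation}

First take $r=2$. Then $|e_x|\le|\varphi_x|$, and by (\ref{list}) the last integral is at most $C(1+\D)(\|u_x\|^2+\|E\|^2)$. For large $K_4$, the function $y:=\|u_x\|^2+K_4\|E\|^2$ therefore satisfies
\[
y'+y+c\big(\|u_{xx}\|^2+\|\varphi_x\|^2\big)\le C\D y+C\big(\|u_x\|^2+\|\varphi\|_\infty^2\big).
\]
We absorb the last term, up to a constant, using $\|u_x\|^2\le\|u\|\|u_{xx}\|$, the bound $\io E\le C$, and (\ref{GN}) with $\nu=\frac2{2+b}$. Thus (\ref{ode}) holds, and $\|u_x\|\le C$.

For general $r$, the last term in (\ref{Er}) is now at most $Cr\|\varphi\|_\infty^2$. Lemma \ref{lem_moser} shows that $e\le C$. In particular, $k$ is bounded.

For the lower bound, note that
\[
e_t\ge(ae_x+ge)_x-C(1+|u_x|)e,\qquad\text{where }g:=-\frac{\gamma kB}{v}(\ln v)_x\text{ satisfies }\|g\|\le C.
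\]
By Lemma \ref{lem_pos}, $\min e(\cdot,t)\ge c\min e(\cdot,t_0)$ whenever $0\le t-t_0\le1$. For $t\le1$ we take $t_0=0$. For $t>1$, (\ref{ent}) provides $t_0\in(t-1,t)$ with $\D(t_0)\le C$, and then $e(\cdot,t_0)\ge c$ by (\ref{th}).
\end{proof}

\subsection{H\"older continuity of $e$ and $Y$}

At this stage nothing is known about the continuity of the coefficients $a$ and $k$. The De Giorgi--Nash theorem does not need it, and we apply it first to $e$ and then to $Y$.

\begin{lem}\label{lem_hoelder}
There is $\vartheta\in(0,1)$ such that $\|(e,Y)(\cdot,t)\|_{C^\vartheta(\bom)}\le C$ for all $t\in[0,\tm)$.
\end{lem}

\begin{proof}
Let $\tau:=\min\{1,\frac12\tm\}$. On $[0,\tau]$ the solution is bounded in $H^1(\Omega)$. By (\ref{q}), (\ref{e}) and the preceding lemmata, $e_t=(ae_x+g)_x+W$ with $c\le a\le C$, $\|g\|\le C$ and $\|W\|_1\le C$. So Lemma \ref{lem_nash} applies with $\lambda=\frac12$. It yields $\vartheta_1\in(0,\frac12)$, a bound for $e$ in $C^{\vartheta_1}(\bom)$, and the estimate
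\[
\iint_{\Pi_\rho}e_x^2\le C\rho^{1+2\vartheta_1}
\]
on all cylinders $\Pi_\rho$ considered there.

By (\ref{F}), $Y_{i,t}=(\frac kvY_{i,x}+g_i)_x+\omega_i$ with $|g_i|\le C(|e_x|+|v_x|)$ and $|\omega_i|\le C$. Hence Lemma \ref{lem_nash} applies to each $Y_i$, now with $\lambda=\vartheta_1$.
\end{proof}

\subsection{Estimating the fluxes in $L^2$}

Since $v_0$ is only in $H^1(\Omega)$, we cannot expect $e_{xx}$ and $Y_{xx}$ to be square integrable. We therefore work with the fluxes $J:=(q,F_1,\dots,F_N)$. By (\ref{F}) and (\ref{q}),
\begin{equation}\label{grad}
|e_x|+|Y_x|\le C\big(|J|+|v_x|\big).
\end{equation}

\begin{lem}\label{lem_J}
There are $K_5>0$ and $K_6>0$ such that
\[
\F(t):=\io\frac vk\sum_iF_i^2+K_5\io\frac{q^2}a+K_6\io u_x^2
\]
is locally absolutely continuous and satisfies $\F\le C$ and $\F'\le C$ on $[0,\tm)$.
\end{lem}

\begin{proof}
Let
\[
\Theta:=1+\|u_{xx}\|+\|J_x\|\qquad\text{and}\qquad\Lambda:=\|J\|_4^2+\|J\|_\infty .
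\]
By Lemma \ref{lem_flux} we have $|q+ae_x|\le C|v_x|$ and $|F_i+\frac kvY_{i,x}|\le C(|q|+|v_x|)$. In view of Lemmata \ref{lem_vx} and \ref{lem_hoelder}, we can apply Lemma \ref{lem_int} first to $q$ and then to each $F_i$. It follows that
\begin{equation}\label{small}
\Lambda\le\eps\Theta+C(\eps)\qquad\text{for every }\eps>0.
\end{equation}

Each component $j$ of $J$ has the form $j=-A\eta$ with $\eta=z_x+\chi\phi_x$, where
\[
(z,\chi,\phi,A)=\Big(e,\,-\frac{Be}{1+B},\,\ln v,\,a\Big)\qquad\text{or}\qquad
(z,\chi,\phi,A)=\Big(Y_i,\,\beta_iY_i,\,\ln p,\,\frac kv\Big).
\]
Locally in time, $j$ belongs to $L^2(H^1_0(\Omega))\cap L^4(L^4(\Omega))$, and
\[
\eta_t=(z_t+\chi\phi_t)_x+\chi_t\phi_x-\chi_x\phi_t
\]
belongs to $L^2(H^{-1}(\Omega))$. We may therefore pass to the limit in difference quotients in time, using the identity $A_1\eta_1^2-A_0\eta_0^2=(\eta_1-\eta_0)(A_1\eta_1+A_0\eta_0)+(A_1-A_0)\eta_0\eta_1$. This shows that $\io j^2/A=\io A\eta^2$ is locally absolutely continuous, with
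\begin{equation}\label{chain}
\frac12\ddt\io\frac{j^2}A=\io j_x(z_t+\chi\phi_t)-\io j(\chi_t\phi_x-\chi_x\phi_t)+\frac12\io A_t\eta^2 .
\end{equation}

The triple $(v,e,Y)$ stays in a compact subset of $(0,\infty)^2\times\overline\Sigma$, on which $\chi$, $\phi$ and $A$ are $C^1$ functions of it. By Lemma \ref{lem_e} and the equations,
\begin{equation}\label{time}
\|v_t\|\le C,\qquad\|W\|\le C(1+\|u_{xx}\|),\qquad\|e_t\|\le\|q_x\|+\|W\|,\qquad\|Y_t\|\le C\Theta .
\end{equation}
Together with (\ref{grad}) and $\big\||J|(|J|+|v_x|)\big\|\le C\Lambda$, this bounds the last two terms in (\ref{chain}) by $C\Theta\Lambda$. In the first term on the right we insert $e_t=-q_x+W$ or $Y_{i,t}=-F_{i,x}+\omega_i$, and use (\ref{time}) and Young's inequality. We obtain
\begin{align*}
\ddt\io\frac vk\sum_iF_i^2+\sum_i\|F_{i,x}\|^2&\le C\big(1+\|u_{xx}\|^2+\|q_x\|^2\big)+C\Theta\Lambda,\\
\ddt\io\frac{q^2}a+\|q_x\|^2&\le C\big(1+\|u_{xx}\|^2\big)+C\Theta\Lambda .
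\end{align*}
From (\ref{ux}) and (\ref{grad}) we also have
\[
\ddt\|u_x\|^2+c\|u_{xx}\|^2\le C(1+\Lambda).
\]
Choosing first $K_5$ and then $K_6$ large gives $\F'+c\Theta^2\le C+C\Theta\Lambda$. By (\ref{small}), this implies $\F'+c\Theta^2\le C$ with a smaller $c$. Both claims follow, because $\F\le C\Theta^2$ by Poincar\'e's inequality.
\end{proof}

\section{Global solvability. Proof of Theorem \ref{theo1}}

To use (\ref{ext}), it remains to check that no species disappears in finite time.

\begin{lem}\label{lem_Y}
We have $Y_i(x,t)\ge c\exp(-Ct)$ for all $x\in\bom$, $t\in[0,\tm)$ and $i\in\{1,\dots,N\}$.
\end{lem}

\begin{proof}
By (\ref{F}), (\ref{om}) and Lemma \ref{lem_e},
\[
Y_{i,t}\ge\Big(\frac kvY_{i,x}+gY_i\Big)_x-CY_i\qquad\text{with }g:=\frac kv\beta_i(\ln p)_x .
\]
Here $\|g\|\le C$ by (\ref{grad}) and Lemmata \ref{lem_vx} and \ref{lem_J}. We apply Lemma \ref{lem_pos} on consecutive time intervals of length one.
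\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Since $\theta=(\gamma-1)e/R$, the bounds (\ref{bounds}) hold on $[0,\tm)$ by (\ref{grad}) and Lemmata \ref{lem_v}, \ref{lem_vx}, \ref{lem_e} and \ref{lem_J}. If $\tm$ were finite, these bounds and Lemma \ref{lem_Y} would contradict (\ref{ext}). Uniqueness is contained in Lemma \ref{lem_loc}.
\end{proof}

\section{Relaxation of inert mixtures. Proof of Theorem \ref{theo2}}

In this section $\omega\equiv0$, so that $\io Y=Y_\star$ and $\io(e+\frac12u^2)=e_\star$ at all times.

\subsection{A functional which also dissipates $v_x$}

The entropy production does not control $v_x$. Now that $e$ is bounded above and below, (\ref{w}) supplies the missing dissipation.

\begin{lem}\label{lem_decay}
There is $\alpha_1>0$ such that
\[
\|w(\cdot,t)\|^2+\int_t^\infty\D\le C\exp(-\alpha_1t)\qquad\text{for all }t\ge0.
\]
\end{lem}

\begin{proof}
Let $\Gamma:=\|(v_x,u_x,e_x,Y_x)\|^2$. By (\ref{q}), (\ref{list}), (\ref{grad}), the definition of $w$ and the inequality $\|u\|\le\|u_x\|$,
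\begin{equation}\label{equiv}
\F\le C\D\qquad\text{and}\qquad\Gamma\le C\big(\F+\|w\|^2\big).
\end{equation}

We regard $s$ as a function of $(v,e,Y)$ and put $\Hc:=s(v_\star,e_\star,Y_\star)-\io s$. As $s$ is concave, and increasing in $e$, we have $\Hc\ge0$ by Jensen's inequality. We claim that $\Hc\le C\Gamma$. Indeed, by (\ref{s}) the function $s+\sum_iR_iY_i\ln Y_i$ is smooth on a compact convex set containing all values of $(v,e,Y)$. We expand it to second order about the mean value $(v_\star,\io e,Y_\star)$, where the linear term has integral zero. In addition we use
\[
\io\big(Y_i\ln Y_i-Y_{\star,i}\ln Y_{\star,i}\big)\le\frac{\|Y_i-Y_{\star,i}\|^2}{Y_{\star,i}}\qquad\text{and}\qquad e_\star-\io e=\frac12\|u\|^2 .
\]
The claim then follows from Poincar\'e's inequality.

By (\ref{w}), (\ref{list}) and (\ref{bounds}),
\[
\ddt\|w\|^2+c\|w\|^2\le C\big(\|Z\|^2+\|u\|^2\big)\le C\D .
\]
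Since $\Hc'\le-c\D$ by (\ref{ent}), for small $\eps>0$ the function $y:=\Hc+\eps\|w\|^2$ satisfies
\[
y'\le-c\big(\D+\|w\|^2\big).
\]
By (\ref{equiv}), the right side is at most $-\alpha_1y$ for some $\alpha_1>0$. So $y$ decays exponentially, and integrating the last display over $(t,\infty)$ completes the proof.
\end{proof}

\subsection{Decay in $H^1$. Proof of Theorem \ref{theo2}}

The upper bound for $\F'$ turns this integrated decay into pointwise decay.

\begin{proof}[Proof of Theorem \ref{theo2}]
By Lemma \ref{lem_J} there is $K_7>0$ with $\F\le K_7$ and $\F'\le K_7$. Given $t\ge1$, let $\delta:=\F(t)/(2K_7)\le\frac12$. Then $\F\ge\frac12\F(t)$ on $(t-\delta,t)$. By (\ref{equiv}) and Lemma \ref{lem_decay},
\[
\frac{\F^2(t)}{4K_7}\le\int_{t-1}^t\F\le C\int_{t-1}^\infty\D\le C\exp(-\alpha_1t).
\]
Using (\ref{equiv}) once more, we get $\Gamma(t)\le C\exp(-\alpha_1t/2)$. The conservation laws and Poincar\'e's inequality now show that $(v,u,e,Y)$ converges exponentially to $(v_\star,0,e_\star,Y_\star)$ in $H^1(\Omega)$. As $\theta=(\gamma-1)e/R(Y)$, the theorem follows.
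\end{proof}

\section{Appendix: Four auxiliary statements}

We collect variants of standard tools in the forms used above. In the first three lemmata, $\psi$ and $z$ are continuous in time with values in $H^1(\Omega)$ and have locally square integrable time derivatives. The first lemma is the Moser--Alikakos iteration (\cite{alikakos}).

\begin{lem}\label{lem_moser}
Let $b\ge0$ and $K\ge1$. Suppose that $\psi\ge0$ satisfies $\psi(\cdot,t_0)\le K$, and that on $(t_0,t_1)$ we have $\io\psi\le K$ and
\begin{equation}\label{mos}
\ddt\io\psi^r+\frac1K\big\|(\psi^{\frac{r+b}2})_x\big\|^2\le Kr^2\|\psi\|_\infty^{r+b}\qquad\text{for all }r\ge2.
\end{equation}
Then $\psi\le C(b,K)$ in $\Omega\times(t_0,t_1)$.
\end{lem}

\begin{proof}
Let $\varphi:=\psi^{(r+b)/2}$, and add the inequality $\io\psi^r\le1+\|\varphi\|_\infty^2$ to (\ref{mos}). Using (\ref{GN}) with $\nu=\frac2{r+b}$, we see that $M(r):=\sup_t\io\psi^r\le C(b,K,r)$. Using it with $\nu=1$, we get
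\[
\ddt\io\psi^r+\io\psi^r\le1+C(K)r^6\Big(\io\psi^{\frac{r+b}2}\Big)^2 .
\]
Let $r_l:=b+2^l$ and $M_l:=\max\{K^{r_l},M(r_l)\}$. Since $\frac12(r_l+b)=r_{l-1}$, it follows that $M_l\le C^lM_{l-1}^2$ for $l\ge2$. Hence $2^{-l}\ln M_l$ is bounded, and we let $l\to\infty$.
\end{proof}

Applied to reciprocals, this gives lower bounds.

\begin{lem}\label{lem_pos}
Let $K\ge1$ and $t_0<t_1\le t_0+1$. Suppose that $z>0$ satisfies $z_t\ge(Az_x+gz)_x-fz$ in $\Omega\times(t_0,t_1)$, where $Az_x+gz\in L^2(t_0,t_1;H_0^1(\Omega))$, $A\ge\frac1K$ and $\|g\|+\|f\|_1\le K$. Then $z\ge c(K)\min_{\bom}z(\cdot,t_0)$.
\end{lem}

\begin{proof}
We may assume that $\min z(\cdot,t_0)=1$. For $\psi:=1/z$ and $r\ge2$, testing with $-z^{-r-1}$ gives
\[
\frac1r\ddt\io\psi^r+\frac{r+1}{2K}\io z^{-r-2}z_x^2\le\Big(\frac{(r+1)K}2\|g\|^2+\|f\|_1\Big)\|\psi\|_\infty^r .
\]
Thus (\ref{mos}) holds with $b=0$ and a larger constant. The case $r=2$, (\ref{GN}) with $\nu=2$ and Gronwall's inequality show that $\io\psi^2\le C(K)$. Now apply Lemma \ref{lem_moser}.
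\end{proof}

The next lemma combines the De Giorgi--Nash theorem with Campanato's comparison argument (\cite{campanato}). We use that theorem in the following form (\cite{nash}, \cite[Chapter III]{LSU}). If $A$ is measurable with $\frac1K\le A\le K$, then there are $\vartheta_0\in(0,1)$ and $C>0$, depending only on $K$, such that each weak solution of $z_t=(Az_x)_x$ in $\Pi_\rho:=(x_0-\rho,x_0+\rho)\times(t_0-\rho^2,t_0)$ satisfies
\begin{equation}\label{DGN}
\operatorname*{osc}_{\Pi_{\rho'}}z\le C\Big(\frac{\rho'}\rho\Big)^{\vartheta_0}\Big(\rho^{-3}\iint_{\Pi_\rho}|z-\bar z|^2\Big)^{\frac12}\qquad\text{for }0<\rho'\le\frac\rho2 .
\end{equation}
Here $\bar z$ is the mean of $z$ over $\Pi_\rho$. In the statement below, $x_0\in\bom$, $\rho\le1$ and $\rho^2\le t_0<T$, and integrals are taken over the part of $\Pi_\rho$ where $x\in\Omega$.

\begin{lem}\label{lem_nash}
Let $K\ge1$, $\lambda\in(0,\frac12]$ and $\tau\in(0,1]$, and let $T\in(\tau,\infty]$. Suppose that $z$ solves $z_t=(Az_x+g)_x+f$ in $\Omega\times(0,T)$ with $Az_x+g=0$ on $\partial\Omega$. Assume that $|z|\le K$, $\frac1K\le A\le K$ and $\|f\|_1\le K$, that $\|z_x(\cdot,t)\|\le K$ for $t\le\tau$, and that $\iint_{\Pi_\rho}g^2\le K\rho^{1+2\lambda}$ for all $\Pi_\rho$. Then there are $\vartheta\in(0,\lambda)$ and $C>0$, depending only on $K$, $\lambda$ and $\tau$, such that
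\[
\iint_{\Pi_\rho}z_x^2\le C\rho^{1+2\vartheta}\quad\text{for all }\Pi_\rho\qquad\text{and}\qquad\|z(\cdot,t)\|_{C^\vartheta(\bom)}\le C\quad\text{for all }t\in[0,T).
\]
\end{lem}

\begin{proof}
Up to time $\tau$ both claims are immediate, so let $t_0>\tau$. We extend $z$, $A$ and $f$ evenly and $g$ oddly across $\partial\Omega$. After adding the bounded function $\int_{x_0}^xf$ to $g$, we may assume that $f=0$.

Let $\Phi(\rho):=\iint_{\Pi_\rho}z_x^2$ and $\rho_0:=\frac12\sqrt\tau$. Caccioppoli's inequality gives $\Phi(\rho_0)\le C$. The equation controls the variation in time of smoothly weighted spatial means of $z$. Together with Poincar\'e's inequality in $x$, this gives
\begin{equation}\label{poinc}
\iint_{\Pi_\rho}|z-\bar z|^2\le C\rho^2\iint_{\Pi_\rho}(z_x^2+g^2).
\end{equation}

For $\rho\le\rho_0$, let $\tilde z$ solve $\tilde z_t=(A\tilde z_x)_x$ in $\Pi_\rho$ with $\tilde z=z$ on the parabolic boundary. Then $\iint_{\Pi_\rho}(z-\tilde z)_x^2\le K^2\iint_{\Pi_\rho}g^2$. Caccioppoli's inequality, (\ref{DGN}) and the analogue of (\ref{poinc}) for $\tilde z$ give $\iint_{\Pi_{\rho'}}\tilde z_x^2\le C(\rho'/\rho)^{1+2\vartheta_0}\iint_{\Pi_\rho}\tilde z_x^2$. Hence
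\[
\Phi(\rho')\le C\Big(\frac{\rho'}\rho\Big)^{1+2\vartheta_0}\Phi(\rho)+C\rho^{1+2\lambda}\qquad\text{for }0<\rho'\le\rho\le\rho_0 .
\]
Iterating this with a small fixed ratio $\rho'/\rho$, we obtain $\Phi(\rho)\le C\rho^{1+2\vartheta}$ for $\vartheta:=\frac12\min\{\vartheta_0,\lambda\}$. Radii $\rho>\rho_0$ are handled by covering. By (\ref{poinc}) we then have $\iint_{\Pi_\rho}|z-\bar z|^2\le C\rho^{3+2\vartheta}$, which is Campanato's criterion for parabolic H\"older continuity with exponent $\vartheta$.
\end{proof}

Finally, a modulus of continuity for $z$ is known to make the constant in $\|z_x\|_4^2\le C\|z\|_\infty\|z\|_{H^2}$ small, up to lower order terms (cf.\ \cite[Chapter II]{LSU}). We need this for a flux in place of $z_x$.

\begin{lem}\label{lem_int}
Let $K\ge1$ and $\vartheta\in(0,1)$. Suppose that $z\in H^1(\Omega)$ and $j\in H_0^1(\Omega)$ satisfy $\|z\|_{C^\vartheta(\bom)}\le K$ and $|j+Az_x|\le g_1+g_2$, where $\frac1K\le A\le K$ and $\|g_2\|\le K$. Then for each $\eps>0$,
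\[
\|j\|_4^2+\|j\|_\infty\le\eps\|j_x\|+2K^4\|g_1\|_4^2+C(\eps,K,\vartheta).
\]
\end{lem}

\begin{proof}
Given $\delta>0$, choose a smooth $\tilde z$ with $\|z-\tilde z\|_\infty\le\delta$ and $\|\tilde z_x\|_\infty\le C(\delta)$. An integration by parts gives
\begin{align*}
\frac1K\io j^4\le\io\frac{j^4}A&\le3\io(z-\tilde z)j^2j_x+\io|j|^3\big(C(\delta)+Kg_1+Kg_2\big)\\
&\le\|j\|_4^2\Big\{3\delta\|j_x\|+K\|j\|_4\|g_1\|_4+\big(C(\delta)+K^2\big)\|j\|_\infty\Big\}.
\end{align*}
By Young's inequality, $\|j\|_4^2\le6K\delta\|j_x\|+K^4\|g_1\|_4^2+C'(\delta)\|j\|_\infty$. Since $\|j\|_\infty^3\le3\|j\|_4^2\|j_x\|$, we also have
\[
\big(C'(\delta)+1\big)\|j\|_\infty\le\frac12\|j\|_4^2+\delta\|j_x\|+C''(\delta).
\]
Adding these two inequalities and taking $\delta$ small proves the claim.
\end{proof}

\end{document}
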